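\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centertableaux]{ytableau}
\ytableausetup{smalltableaux}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rect}{\operatorname{rect}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of the cactus group action\\ on shifted tableau crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rodrigues proved that the partial Sch\"utzenberger involutions define an action
of the cactus group on shifted tableau crystals. We give a short proof of this
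theorem, for all skew shapes, that needs neither crystal operators nor growth
diagrams. It rests on one observation: on an operator that commutes with
\textit{jeu de taquin}, conjugation by the Sch\"utzenberger involution has the
same effect as conjugation by the reflection of the ambient staircase.

\medskip
\noindent\textbf{Keywords:} shifted tableaux, \textit{jeu de taquin}, reversal,
cactus group
\end{abstract}

\section{Introduction}

The Sch\"utzenberger involution on Young tableaux can be applied to any interval
of the alphabet, and the resulting maps satisfy the relations of the cactus group
$J_n$ of Henriques and Kamnitzer \cite{HK}. Halacheva \cite{Hal} obtained such an
action on the crystals of any complex reductive Lie algebra, and Chmutov, Glick and
Pylyavskyy \cite{CGP} treated the tableau case with growth diagrams. Shifted
tableaux have their own \textit{jeu de taquin}, due to Sagan \cite{Sag} and Worley
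\cite{Wor}, and their own Sch\"utzenberger involution $\eta$, which on skew shapes
is Haiman's reversal \cite{Hai}. They are also the vertices of the crystal-like
structure $\cB(\lambda/\mu,n)$ of Gillespie, Levinson and Purbhoo \cite{GLP}.

Rodrigues \cite{R20,R23} showed that the restrictions $\eta_{p,q}$ of $\eta$ to
intervals give an action of $J_n$ on $\cB(\lambda/\mu,n)$. Her proof identifies the
reversal with an involution of the crystal graph, shows that the components of the
subgraph attached to an interval have unique highest and lowest weight elements,
and follows paths of crystal operators from those elements. She gave a second
proof in \cite{R21}, using the shifted growth diagrams of Thomas and Yong
\cite{TY}. For standard shifted tableaux of straight shape, Chiang et al.\
\cite{CHK} deduce the cactus relations from the unshifted case by doubling.

We prove Rodrigues's theorem directly from the definition of the reversal. Let $*$
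be the map that reflects a tableau in the ambient staircase and complements its
letters. The only substantial cactus relation says that conjugation by $\eta$
turns $\eta_{p,q}$ into $\eta_{n+1-q,\,n+1-p}$. The same statement for $*$ is easy,
since $*$ visibly reverses the order of the blocks of a tableau. We show that the
two conjugations agree on \emph{every} coplactic operator
(Proposition~\ref{conj}). Applied to $\id$, $\eta$ and $\eta_{p,q}$ in turn, this
gives the theorem. Beyond basic properties of standardization and slides, the
proof uses two results: the uniqueness of rectification, and the existence and
uniqueness of the reversal. Both are needed just to define the action, and both
are also taken as given in \cite{R20,R23,R21}.

The ingredients have precedents. That a slide crosses a tableau one block at a time
is the idea of \cite[Lemma 2.1]{Hai}. That the reversal is coplactic, and that
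coplactic operators are determined by their values on straight shapes, are standard
facts (see \cite{R20,GLP}); we reprove them in a few lines. Conjugation by
reverse-complement is used in the study of the cactus action on rectangular
standard tableaux in \cite[Proposition 3.3]{Wes}. What we add is the deduction of
the cactus relations from Proposition~\ref{conj}.

Section~\ref{sec2} fixes the notation and states the quoted results.
Section~\ref{sec3} compares the two conjugations, and Section~\ref{sec4} derives
the cactus group action (Theorem~\ref{main}).

\section{Background}\label{sec2}

A strict partition $\lambda$ is identified with its \emph{shifted shape}, the set
of boxes $(r,c)$ with $r\le c<r+\lambda_r$, in matrix coordinates. A \emph{skew
shape} $\lambda/\mu$ is a pair $\mu\subseteq\lambda$, and it is \emph{straight} if
$\mu=\emptyset$. A \emph{tableau} of this shape in the alphabet
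$[n]'=\{1'<1<\dots<n'<n\}$ is a filling of $\lambda\setminus\mu$, weakly increasing
along rows and columns, in which no primed letter repeats in a row and no unprimed
letter repeats in a column. Its \emph{reading word} lists the rows from the bottom
one to the top one, each from left to right. As in \cite{GLP,R20}, for each $i$ we
disregard whether the first letter from $\{i',i\}$ in this word is primed, and we
write it unprimed (\emph{canonical form}). These tableaux form the underlying set
of the crystal $\cB(\lambda/\mu,n)$.

The \emph{weight} of a tableau records the number of letters from each pair
$\{i',i\}$. Its \emph{standardization} numbers the boxes $1,2,\dots$ in increasing
order of their letters, taking equal primed letters from top to bottom and equal
unprimed letters from left to right. A tableau is determined by its weight and its
standardization \cite[Section 3]{GLP}.

Fix a staircase $\delta=(N,N-1,\dots,1)$, as large as we please, and let $\cT_n$ be
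the union of the sets $\cB(\lambda/\mu,n)$ over all
$\mu\subseteq\lambda\subseteq\delta$. We allow $n=0$ and $\mu=\lambda$. If
$A\in\cT_a$ has shape $\kappa/\mu$ and $B\in\cT_b$ has shape $\lambda/\kappa$, then
$A\sqcup B\in\cT_{a+b}$ denotes their union, \emph{with the letters of $B$ increased
by $a$}. Given $a$ and $b$, each element of $\cT_{a+b}$ has exactly one such
decomposition.

For $T\in\cT_n$, define $T^*\in\cT_n$ by moving each box $(r,c)$ to
$(N+1-c,\,N+1-r)$ and replacing $i$ by $(n+1-i)'$ and $i'$ by $n+1-i$. The shape
$\lambda/\mu$ becomes $\mu^\vee/\lambda^\vee$, where $\lambda^\vee$ is the
reflection of $\delta\setminus\lambda$. The reflection exchanges rows with columns
and reverses their order, so it reverses the numbering used to standardize. Hence
$*$ commutes with standardization and is a well-defined involution of $\cT_n$.
Taking each star in the alphabet of its own tableau, we have
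\begin{equation}\label{starblocks}
(A\sqcup B)^*=B^*\sqcup A^*.
\end{equation}

\subsection{Slides, rectification and dual equivalence}

An \emph{inner slide} of a standard tableau of shape $\lambda/\mu$ starts with a
hole at a removable box of $\mu$. As long as there is an entry immediately to the
right of or below the hole, the smallest such entry moves into it. The first
position of the hole is then removed from $\mu$, and its last position from
$\lambda$. An \emph{outer slide} starts at a box that can be added to $\lambda$, and
moves the largest entry immediately to the left of or above the hole. Slides of
arbitrary tableaux preserve the weight and commute with standardization
\cite{Sag,Wor,GLP}. This determines them, including the exceptional slides on the
diagonal. We write $S\to T$ if an inner slide takes $S$ to $T$.

\begin{lema}\label{slides}
Slides have the following properties.
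\begin{enumerate}
\item[(a)] If $S_1\to T$ and $S_2\to T$, and $S_1,S_2$ have the same shape, then
$S_1=S_2$.
\item[(b)] $S\to T$ if and only if $T^*\to S^*$.
\item[(c)] For $A_1\sqcup B_1$ and $A_2\sqcup B_2$ with $A_i\in\cT_a$ and
$B_i\in\cT_b$, we have $A_1\sqcup B_1\to A_2\sqcup B_2$ if and only if
$A_1\to A_2$ and $B_1\to B_2$.
\end{enumerate}
\end{lema}

\begin{proof}
Both $*$ and $\sqcup$ commute with standardization, so we may assume that the
tableaux are standard. An inner slide is undone by the outer slide that starts
where it ended, which gives (a). The map $*$ turns the rule for inner slides into
the rule for outer slides, which gives (b). For (c), the entries of $A_1$ are
smaller than those of $B_1$, so they move first. Thus the hole performs a slide of
$A_1$, and then a slide of $B_1$ starting where the first one ended.
\end{proof}

\begin{teo}[{\cite[Theorems 11.1 and 12.2]{Sag}, \cite{Wor}}]\label{rect}
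All sequences of inner slides that take a tableau $T$ to a straight shape give the
same tableau $\rect(T)$. It depends only on the reading word of $T$.
\end{teo}

We write $S\equiv T$ if $\rect(S)=\rect(T)$; this is \emph{shifted Knuth
equivalence}. By Theorem~\ref{rect}, it is the equivalence relation on $\cT_n$
generated by $\to$, and equivalent tableaux of straight shape are equal. Two
tableaux are \emph{dual equivalent} if they have the same shape and still do after
any sequence of slides is applied to both.

\subsection{The shifted reversal}

\begin{teo}[{\cite[Theorem 2.13]{Hai}; see also \cite[Section 2.2]{R20}}]\label{rev}
For each $T\in\cT_n$ there is exactly one tableau $T^e$ that is dual equivalent to
$T$ and satisfies $T^e\equiv T^*$.
\end{teo}

This is the definition of the \emph{reversal} $T^e$. It does not depend on $N$,
because the reading word of $T^*$ does not. The map $\eta(T)=T^e$ is the
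\emph{shifted Sch\"utzenberger involution}. We use the same symbol $\eta$ for every
$n$.

\section{Coplactic operators and the Sch\"utzenberger involution}\label{sec3}

\begin{defin}
A map $f:\cT_n\to\cT_n$ is \emph{coplactic} if it preserves shapes and $S\to T$
implies $f(S)\to f(T)$. We put $f^*(T)=f(T^*)^*$.
\end{defin}

Coplactic maps preserve $\equiv$ and are closed under composition. By
Lemma~\ref{slides}(b), the map $*$ also preserves $\equiv$, and $f^*$ is coplactic
whenever $f$ is.

\begin{lema}\label{etacop}
The map $\eta$ is coplactic.
\end{lema}

\begin{proof}
Let $S\to T$. Since $S^e$ is dual equivalent to $S$, it has the same shape, and the
same slide takes it to a tableau $U$ dual equivalent to $T$. Also
$U\equiv S^e\equiv S^*\equiv T^*$. Hence $U=T^e$.
\end{proof}

\begin{prop}\label{conj}
If $f$ is coplactic, then $\eta f\eta=f^*$.
\end{prop}

\begin{proof}
Both $g=\eta f\eta$ and $f^*$ are coplactic. Since $\eta(U)\equiv U^*$ for all $U$,
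and $f$ and $*$ preserve $\equiv$, every $T$ satisfies
\[
g(T)\equiv f(\eta(T))^*\equiv f(T^*)^*=f^*(T).
\]
Let $T$ have shape $\lambda/\mu$, which is then also the shape of $g(T)$ and
$f^*(T)$. We use induction on $|\mu|$. If $\mu=\emptyset$, these two tableaux are
straight and equivalent, hence equal. Otherwise choose a slide $T\to U$. Then
$g(T)\to g(U)$ and $f^*(T)\to f^*(U)$, and $g(U)=f^*(U)$ by induction. So
$g(T)=f^*(T)$ by Lemma~\ref{slides}(a).
\end{proof}

Taking $f=\id$ gives $\eta^2=\id$, and taking $f=\eta$ then gives
$\eta^*=\eta^3=\eta$. That is,
\begin{equation}\label{basic}
\eta^2=\id\qquad\text{and}\qquad \eta(T)^*=\eta(T^*).
\end{equation}

\section{The action of the cactus group}\label{sec4}

Let $1\le p<q\le n$. Write $T\in\cT_n$ as $A\sqcup B\sqcup C$, with
$A\in\cT_{p-1}$, $B\in\cT_{q-p+1}$ and $C\in\cT_{n-q}$, so that $B$ is the block
with letters in the interval $[p,q]$. The \emph{partial Sch\"utzenberger involution}
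is
\begin{equation}\label{partial}
\eta_{p,q}(T)=A\sqcup\eta(B)\sqcup C.
\end{equation}

\begin{lema}\label{partcop}
The map $\eta_{p,q}$ is coplactic, and $\eta_{p,q}^*=\eta_{n+1-q,\,n+1-p}$.
\end{lema}

\begin{proof}
By Lemma~\ref{slides}(c), a slide of $T$ amounts to a slide of each of $A$, $B$ and
$C$. The first claim therefore follows from Lemma~\ref{etacop}. In
$T^*=C^*\sqcup B^*\sqcup A^*$, the block $B^*$ carries the letters in
$[n+1-q,\,n+1-p]$. So \eqref{starblocks} and \eqref{basic} give
\[
\eta_{p,q}(T)^*=C^*\sqcup\eta(B)^*\sqcup A^*
=C^*\sqcup\eta(B^*)\sqcup A^*=\eta_{n+1-q,\,n+1-p}(T^*).\qedhere
\]
\end{proof}

\begin{obs}
In \cite{R20}, formula \eqref{partial} is stated for straight shapes and then
transported to the connected components of a skew crystal. This gives the same
maps. Indeed, each component is a dual equivalence class, and rectification
identifies it with a crystal of straight shape
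\cite[Corollaries 6.5 and 6.6]{GLP}. So the transported map sends $T$ to the
tableau $U$ dual equivalent to $T$ with $\rect(U)=\eta_{p,q}(\rect(T))$. Fix a
sequence of slides rectifying $T$. Then $U$ slides to $\eta_{p,q}(\rect(T))$ through
the same shapes as $T$, and so does $\eta_{p,q}(T)$, by Lemma~\ref{partcop}.
Repeated use of Lemma~\ref{slides}(a) gives $U=\eta_{p,q}(T)$. This comparison of
definitions is our only use of the crystal structure.
\end{obs}

\begin{defin}[\cite{HK}]
The \emph{cactus group} $J_n$ has generators $s_{p,q}$, for $1\le p<q\le n$, and the
defining relations
\begin{enumerate}
\item $s_{p,q}^2=1$;
\item $s_{p,q}\,s_{k,l}=s_{k,l}\,s_{p,q}$ if $[p,q]$ and $[k,l]$ are disjoint;
\item $s_{p,q}\,s_{k,l}=s_{p+q-l,\,p+q-k}\,s_{p,q}$ if $[k,l]\subseteq[p,q]$.
\end{enumerate}
\end{defin}

\begin{teo}[Main result, due to Rodrigues \cite{R20}]\label{main}
For all strict partitions $\mu\subseteq\lambda$ and all $n$, the rule
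$s_{p,q}\cdot T=\eta_{p,q}(T)$ defines an action of $J_n$ on $\cB(\lambda/\mu,n)$.
\end{teo}

\begin{proof}
Choose $N\ge\lambda_1$. The maps $\eta_{p,q}$ preserve shapes, so it suffices to
check the relations on $\cT_n$. The first follows from $\eta^2=\id$. The second holds
because the two maps act on disjoint blocks, and each preserves the shape of its
block.

In the third relation, all the maps act only on the block with letters in $[p,q]$.
Passing to this block and renumbering its letters from $1$, we may assume that
$[p,q]=[1,n]$, so that $\eta_{p,q}=\eta$. By Proposition~\ref{conj} and
Lemma~\ref{partcop},
\[
\eta\,\eta_{k,l}\,\eta=\eta_{k,l}^*=\eta_{n+1-l,\,n+1-k}.
\]
Since $\eta^2=\id$, this is the third relation.
\end{proof}

\begin{ex}
The square below shows the relation $\eta\,\eta_{1,2}=\eta_{2,3}\,\eta$ on an element
of $\cB((4,2),3)$.
\[
\begin{array}{ccc}
\begin{ytableau} 1 & 1 & {2'} & 2\\ \none & 2 & 3\end{ytableau}
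& \overset{\eta}{\longmapsto} &
\begin{ytableau} 1 & {2'} & 2 & 3\\ \none & 2 & 3\end{ytableau}\\[3ex]
{\scriptstyle\eta_{1,2}}\big\downarrow & & \big\downarrow{\scriptstyle\eta_{2,3}}\\[2ex]
\begin{ytableau} 1 & 1 & 1 & 2\\ \none & 2 & 3\end{ytableau}
& \overset{\eta}{\longmapsto} &
\begin{ytableau} 1 & {2'} & {3'} & 3\\ \none & 2 & 3\end{ytableau}
\end{array}
\]
\end{ex}

\begin{thebibliography}{99}\small

\bibitem{CHK} J. H.-H. Chiang, A. T. N. Hoang, M. Kendall, R. Lynch, S. Nguyen,
B. Przybocki and J. Xia, \emph{Bender--Knuth involutions on linear extensions of
posets}, arXiv:2302.12425.

\bibitem{CGP} M. Chmutov, M. Glick and P. Pylyavskyy, \emph{The Berenstein--Kirillov
group and cactus groups}, J. Comb. Algebra 4 (2020), 111--140.

\bibitem{GLP} M. Gillespie, J. Levinson and K. Purbhoo, \emph{A crystal-like
structure on shifted tableaux}, Algebr. Comb. 3 (2020), 693--725.

\bibitem{Hai} M. Haiman, \emph{Dual equivalence with applications, including a
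conjecture of Proctor}, Discrete Math. 99 (1992), 79--113.

\bibitem{Hal} I. Halacheva, \emph{Alexander type invariants of tangles, skew Howe
duality for crystals and the cactus group}, Ph.D. thesis, University of Toronto,
2016.

\bibitem{HK} A. Henriques and J. Kamnitzer, \emph{Crystals and coboundary
categories}, Duke Math. J. 132 (2006), 191--216.

\bibitem{R20} I. Rodrigues, \emph{An action of the cactus group on shifted tableau
crystals}, extended abstract, FPSAC 2020, arXiv:2004.00285.

\bibitem{R23} I. Rodrigues, \emph{An action of the cactus group on shifted tableau
crystals}, Electron. J. Combin. 30(4) (2023), P4.30.

\bibitem{R21} I. Rodrigues, \emph{A shifted Berenstein--Kirillov group and the
cactus group}, arXiv:2104.11799.

\bibitem{Sag} B. Sagan, \emph{Shifted tableaux, Schur $Q$-functions, and a
conjecture of R. Stanley}, J. Combin. Theory Ser. A 45 (1987), 62--103.

\bibitem{TY} H. Thomas and A. Yong, \emph{Cominuscule tableau combinatorics},
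Adv. Stud. Pure Math. 71 (2016), 475--497.

\bibitem{Wes} B. Westbury, \emph{Interpolating between promotion and the long
cycle}, arXiv:1906.07146.

\bibitem{Wor} D. Worley, \emph{A theory of shifted Young tableaux}, Ph.D. thesis,
MIT, 1984.

\end{thebibliography}
\end{document}
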